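# A short proof of the choice-memory tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ balls are placed online in $n$ bins, that each ball is offered $k$ random bins, and that the algorithm has $m$ bits of memory. Alon, Gurel-Gurevich and Lubetzky proved that, for $k=\Omega(\log n)$ and $m=\Omega(\log^2 n)$, a constant maximal load is achievable when $km=\Omega(n)$ and is impossible when $km=o(n)$.

We give short proofs of both directions. The lower bound is an averaging argument with Poisson clocks. It yields a load of at least $\lfloor\log r/\log\log r\rfloor$ for $r=n/(km)\to\infty$, a bound conjectured in the original work. The upper bound uses the first-fit rule, whose set of occupied bins can be stored in $O(n/k+\log n)$ bits. The same arguments give the threshold for avoiding collisions.

## 1. Introduction

When $n$ balls are thrown independently and uniformly into $n$ bins, the fullest bin holds $(1+o(1))\frac{\log n}{\log\log n}$ balls with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$. Azar, Broder, Karlin and Upfal [5] showed that this load drops sharply if each ball goes to the least loaded of $k\ge2$ random bins. Once $k=\Omega(\log n)$, it is bounded.

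That rule keeps a record of every bin. Alon, Gurel-Gurevich and Lubetzky [1] studied algorithms with only $m$ bits of memory, and found that a bounded load is governed by the product $km$. We give a new proof of their theorem, in the following quantitative form.

**Theorem 1.** *Let $n$ balls be allocated to $n$ bins with $k$ choices per ball and $m$ bits of memory, and put $r=n/(km)$.*

*(i) If $k=\Omega(\log n)$ and $m\ge 6\log_2 n$, then some algorithm has maximal load $O(1+r)$ w.h.p.*

*(ii) If $m\ge\log n$ and $r\to\infty$, then every algorithm has maximal load at least $\lfloor \log r/\log\log r\rfloor$ w.h.p.*

*In particular, for $k=\Omega(\log n)$ and $m=\Omega(\log^2n)$, a load of $O(1)$ is achievable w.h.p. if $km=\Omega(n)$, whereas if $km=o(n)$ the load of every algorithm w.h.p. exceeds any constant.*

The last sentence is [1, Theorem 1]. Part (ii) improves the bound $\Omega(\log\log r)$ of [1] to the one conjectured in Section 7 of that paper. It is a special case of a bound for any number of balls.

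**Theorem 2.** *Let $b\le n$ balls be allocated to $n$ bins with $k$ choices per ball and $m\ge\log n$ bits of memory. If the integer $L=L(n)\ge1$ satisfies*
$$\Big(\frac{b}{8Ln}\Big)^L\ \ge\ \frac{32\,km}{n},\tag{1.1}$$
*then every algorithm has maximal load at least $L$ w.h.p.*

We use the models of [1]. The $k$ choices are uniform, with or without repetitions, and independent between rounds. An algorithm with $m$ bits is an automaton with at most $2^m$ states. From its state and the current choices it selects, possibly at random, an offered bin and a new state.

Each state induces a distribution $\mu$ for the location of the next ball. Since a given bin is offered with probability at most $k/n$, we have $\|\mu\|_\infty\le k/n$. Call any distribution on $[n]$ with this property a *strategy*.

Our lower bounds hold in the relaxed model of [1], where the algorithm has a fixed pool $\mathcal M$ of at most $2^m$ strategies. In round $t$ it picks $Q_t\in\mathcal M$, using the entire history and additional randomness if it wishes. The ball then lands in a bin $J_t$ whose conditional law is $Q_t$.

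### 1.1. The threshold for perfect matching

A *collision* is a pair of balls in the same bin. The next two theorems contain Theorems 3 and 4 of [1]. In both, $0<\delta<1$ is fixed and $\lfloor(1-\delta)n\rfloor$ balls are allocated to $n$ bins.

**Theorem 3.** *There is $\varepsilon=\varepsilon(\delta)>0$ such that, if $m\ge\log n$ and $km\le\varepsilon n$, then every algorithm w.h.p. creates $\Omega(n)$ collisions and a load of at least $\lfloor\log r/\log\log r\rfloor$, where $r=n/(km)$.*

**Theorem 4.** *If $k\ge(2/\delta)\log n$ and $m\ge 12n/k+3\log_2n$, then some algorithm w.h.p. creates no collisions.*

The memory condition in Theorem 4 holds whenever $km\ge24n$ and $m\ge6\log_2 n$, regardless of $\delta$.

### 1.2. Main techniques

For the lower bound, we give each bin a Poisson process and a clock. In round $t$ the clock of bin $i$ runs at speed $Q_t(i)$, and a bin receives a ball whenever its clock reaches a point of its process. Call a bin a *trap* if its first $L$ points come very early. The traps form a random set whose law does not depend on the algorithm, and no strategy in a small pool can avoid such a set. Hence the clock of some trap runs past its $L$th point. This treats all $L$ at once, with no martingale inequality and no induction on the load.

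For the upper bound, we put each ball in the leftmost empty bin offered to it. The occupied set is then an initial interval with a disordered right end. A set with $s$ inversions occurs with probability at most $e^{-ks/n}$, and sets with few inversions are counted by integer partitions. Together these facts bound the memory. The hierarchy of relocating arrays in [1] is not needed.

### 1.3. Related work

The proof in [1] compares collision counts with their conditional expectations through Freedman's inequality, and iterates to obtain higher loads. Benjamini and Makarychev [6] independently treated $k=2$ by an induction over phases. Sieradzki [12] recently adapted the collision bound of [1] to function inversion, keeping the structure of its proof. We take two ideas from [1]: the union bound over the pool, and the passage from a matching to a constant load by grouping bins and repeating.

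The clock construction of Lemma 2.1 is known. It is the finite case of the soft local times of Popov and Teixeira [11], and is related to the exponential embeddings of Athreya and Karlin [4] and of Rubin (see [7]).

First-fit is the Ranking algorithm of Karp, Vazirani and Vazirani [9] with a fixed ranking, and Lemma 4.2 uses their duality between the two sides of the matching. When edges are present independently, the greedy matching conditioned to be perfect is a Mallows permutation; see Angel, Holroyd, Hutchcroft and Levy [2], and the $q$-shuffle of Gnedin and Olshanski [8]. Lemma 4.2 is an analogue of this fact for $k$ choices. Lemma 4.3 is the classical estimate for the generating function of partitions (see, e.g., [3, Chapter 14]).

What appears to be new is the averaging over traps, and the observation that first-fit needs so little memory. All the lemmas just mentioned are proved below.

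### 1.4. Organization

Section 2 contains the clock construction and the averaging estimate. Section 3 derives the lower bounds: Theorems 2 and 3 and Theorem 1(ii). Section 4, which is independent of these, proves Theorem 4 and Theorem 1(i). Section 5 lists some remaining questions.

## 2. Poisson clocks and traps

Fix an algorithm in the relaxed model, run it for $b$ rounds, and let $N_i$ be the final load of bin $i$.

**Lemma 2.1.** *The run can be constructed together with independent rate-one Poisson processes $\tau_i=(\tau_{i,1}<\tau_{i,2}<\cdots)$, $i\in[n]$, and i.i.d. mean-one exponential variables $\xi_1,\dots,\xi_b$, so that*
$$N_i=\#\{j:\tau_{i,j}\le G_i\},\qquad\text{where}\quad G_i=\sum_{t=1}^b\xi_tQ_t(i).\tag{2.1}$$

*Proof.* Start with the Poisson processes, and give each bin a clock set to $0$. In round $t$, draw $Q_t$ from its conditional law given $(Q_s,J_s)_{s<t}$, using randomness independent of these processes. Advance all clocks simultaneously, clock $i$ at speed $Q_t(i)$, until some clock reaches a new point of its process. Let $J_t$ be that clock, and let $\xi_t$ be the duration of the round. Then (2.1) holds by construction.

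By memorylessness, given everything observed before a round, the points ahead of the clocks again form independent rate-one Poisson processes. The waiting times of the clocks in round $t$ are therefore independent exponentials with rates $Q_t(1),\dots,Q_t(n)$. These rates sum to $1$. So, given the past and $Q_t$, the minimum $\xi_t$ is a mean-one exponential and $J_t$ has law $Q_t$, as required. ∎

Now fix a measurable property of increasing sequences, which a rate-one Poisson process has with probability $p$. Call bin $i$ a *trap* if $\tau_i$ has this property, and let $T$ be the set of traps. Each bin belongs to $T$ independently with probability $p$.

**Proposition 2.2.** *If $p\ge16km/n$, then with probability $1-O(1/m+1/b)$,*
$$|T|\le2pn\qquad\text{and}\qquad\sum_{i\in T}G_i\ge\frac{pb}{4}.\tag{2.2}$$

*Proof.* We use the Chernoff bound $\mathbb P(X\le\frac12\mathbb EX)\le e^{-\mathbb EX/8}$, valid for any sum $X$ of independent $[0,1]$-valued variables [10, Theorem 2.3]. For a fixed strategy $\mu$, the variable $\frac nk\mu(T)$ is such a sum, with mean $pn/k\ge16m$. Hence, except with probability $2^me^{-2m}\le e^{-m}$,
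$$\mu(T)\ge p/2\qquad\text{for all }\mu\in\mathcal M.$$
By Chebyshev's inequality, $|T|\le2pn$ and $\sum_t\xi_t\ge b/2$, except with probability $1/(pn)+4/b$. When all three events hold,
$$\sum_{i\in T}G_i=\sum_{t=1}^b\xi_t\,Q_t(T)\ge\frac b2\cdot\frac p2.\qquad∎$$

The last display holds pointwise, so the dependence among $T$, the $Q_t$ and the $\xi_t$ plays no role.

## 3. Lower bounds on the load and collisions

**Proof of Theorem 2.** Put $a=b/(8n)\le\frac18$, and call bin $i$ a trap if $\tau_{i,L}\le a$. By (1.1),
$$p\ge e^{-a}\frac{a^L}{L!}\ge\frac12\Big(\frac aL\Big)^L\ge\frac{16km}{n}.$$
Also, (1.1) gives $a\ge 32km/n$, so $b\ge m\to\infty$. Thus (2.2) holds w.h.p., and then some trap $i$ satisfies
$$G_i\ge\frac{pb/4}{2pn}=a\ge\tau_{i,L}.$$
By (2.1), this bin holds at least $L$ balls. ∎

**Proof of Theorem 1(ii).** More generally, let $b\ge\beta n$ for a fixed $\beta>0$, and put $L=\lfloor\log r/\log\log r\rfloor$. If $r$ exceeds a constant depending on $\beta$, then $L\ge5$ and $8L/\beta\le\frac12\log r$. Therefore
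$$(8Ln/b)^L\le2^{-L}(\log r)^L\le r/32,$$
which is (1.1). ∎

**Remark 3.1.** Theorem 2 also covers the case of $b=\lfloor n/k\rfloor$ balls considered in [1, Theorem 2]. Put $y=\log(n/m)$ and $x=y/\log(ky)$, and suppose that $x\to\infty$. Then $L=\lfloor x\rfloor-1$ eventually satisfies
$$32k\,(8Ln/b)^L\le32k\,(16kL)^L\le(ky)^{L+1}\le n/m.$$
So the load is w.h.p. at least $(1-o(1))\frac{\log(n/m)}{\log k+\log\log(n/m)}$.

### 3.1. Linearly many collisions

To count collisions we also require that the later points of a trap come at a steady pace. The clock of a trap then cannot run far without collecting many balls.

**Proof of Theorem 3.** The bound on the load was just proved, for $\varepsilon$ small enough. Let $b=\lfloor(1-\delta)n\rfloor$ and $a=b/(16n)$, and call bin $i$ a trap if
$$\tau_{i,2}\le a\qquad\text{and}\qquad\tau_{i,2+j}-\tau_{i,2}\le4j\quad\text{for all }j\ge1.$$
The two conditions are independent. The first has probability at least $a^2/4$. Since $\mathbb E\,e^{(\tau_{i,2+j}-\tau_{i,2})/2}=2^j$, Markov's inequality shows that the second fails with probability at most $\sum_{j\ge1}(2/e^2)^j<\frac12$. Hence $p\ge a^2/8$, and Proposition 2.2 applies when $\varepsilon(\delta)$ is small enough.

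By (2.1), every trap satisfies
$$G_i<\tau_{i,N_i+1}\le a+4\max(N_i-1,0)\le a+4\binom{N_i}2.$$
Summing over $T$ and using (2.2), we get w.h.p.
$$4\sum_{i}\binom{N_i}2\ge\frac{pb}4-2pn\cdot a=\frac{pb}8=\Omega(n).\qquad∎$$

## 4. First-fit, perfect matching and constant load

Both upper bounds follow from the next statement.

**Proposition 4.1.** *Let $R,b$ be positive integers with $bR\le n$, and suppose that*
$$m\ge\frac{12n}{kR}+3\log_2n.$$
*Then there is a deterministic algorithm with $m$ bits of memory that places $b$ balls in distinct bins with probability at least $1-1/n-b(bR/n)^k$.*

Divide the bins into $\lfloor n/R\rfloor$ *cells* of $R$ consecutive bins, numbered from left to right, and ignore the remaining bins. A cell is *offered* if one of its bins is. We first analyze the following rule with unlimited memory.

> **First-fit.** Find the leftmost offered cell that contains no ball, and put the ball in its first offered bin. If there is no such cell, discard the ball.

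Let $S_t$ be the set of occupied cells after $t$ rounds, and put $\theta=kR/n$. For a set $S$ of cells, define its number of inversions by
$$\operatorname{inv}(S)=\#\{(x,y):x<y,\ x\notin S,\ y\in S\}.$$

### 4.1. The occupied set

**Lemma 4.2.** *For every set $S$ of $t$ cells, $\mathbb P(S_t=S)\le e^{-\theta\operatorname{inv}(S)}$.*

*Proof.* We expose $S_t$ cell by cell, from left to right. Let $U_x$ consist of those of the first $t$ balls that are not placed to the left of cell $x$. By the first-fit rule, $x$ receives the earliest ball of $U_x$ to which it is offered, and stays vacant if there is none. So, to expose $x$, we ask the balls of $U_x$ in order of arrival whether they were offered $x$, and stop at the first positive answer.

A ball that answers positively is never asked again. Thus any ball being asked has so far given only negative answers. The choices of different balls are independent. Hence, given all previous answers, the choices of this ball are uniform among the bins outside the cells it was already asked about. These are at most $n$ bins, and they include the $R$ bins of $x$. The ball therefore answers negatively with conditional probability at most $(1-R/n)^k\le e^{-\theta}$.

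It follows that, given the exposure of the earlier cells, $x$ stays vacant with probability at most $e^{-\theta|U_x|}$. If $x\notin S$ and the earlier cells agree with $S$, then $|U_x|=\#\{y\in S:y>x\}$. Multiplying these bounds over $x\notin S$ proves the lemma. ∎

**Lemma 4.3.** *For every $t\geq 0$, $\ \sum_{|S|=t}e^{-\theta\operatorname{inv}(S)/2}\le e^{4/\theta}$.*

*Proof.* For $1\le j\le t$, let $g_j$ be the number of cells outside $S$ that have exactly $j$ members of $S$ to their right. These numbers determine $S$, and $\operatorname{inv}(S)=\sum_jjg_j$. So the sum is at most $\prod_{j\ge1}(1-e^{-\theta j/2})^{-1}$. The logarithm of this product is
$$\sum_{j\ge1}\sum_{\ell\ge1}\frac{e^{-\theta j\ell/2}}{\ell}=\sum_{\ell\ge1}\frac1{\ell\,(e^{\theta\ell/2}-1)}\le\frac2\theta\sum_{\ell\ge1}\frac1{\ell^2}\le\frac4\theta.\qquad∎$$

**Proof of Proposition 4.1.** Consider the sets $S$ of fewer than $b$ cells, and give each the weight $w(S)=e^{-\theta\operatorname{inv}(S)/2}$. By Lemma 4.3, their total weight is at most $Z=ne^{4/\theta}$. Call such a set *typical* if $w(S)\ge1/(nZ)$. The empty set is typical, and the number of typical sets is at most
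$$nZ^2=n^3e^{8/\theta}\le2^m.$$

The states of our algorithm are the typical sets. It runs first-fit, keeping the occupied set as its state. It fails if a ball would be discarded, or if it would have to store an atypical set.

In any of the $b$ rounds, fewer than $bR$ bins lie outside the vacant cells. So first-fit discards a ball with probability at most $b(bR/n)^k$. By Lemma 4.2, the probability that, for some $t<b$, the set $S_t$ is an atypical set of size $t$ is at most
$$\sum_{S\text{ atypical}}w(S)^2\le\frac1{nZ}\sum_Sw(S)\le\frac1n.\qquad∎$$

**Proof of Theorem 4.** Apply Proposition 4.1 with $R=1$ and $b=\lfloor(1-\delta)n\rfloor$, and note that $b(b/n)^k\le ne^{-\delta k}\le1/n$. ∎

### 4.2. Proof of the upper bound in Theorem 1

Let $c>0$ be a constant with $k\ge c\log n$, and set
$$\beta=e^{-2/c},\qquad R=\lceil24r\rceil,\qquad b=\lfloor\beta n/R\rfloor.$$
Since $r=O(n/\log^2n)$, we have $R=o(n)$ and $b\sim\beta n/R$. Each of $12n/(kR)$ and $3\log_2n$ is at most $m/2$, so Proposition 4.1 applies. Its failure probability is at most $1/n+n\beta^k\le2/n$.

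Run that algorithm repeatedly, resetting its state to the empty set after every $b$ balls. No counter is needed, as the size of the stored set shows when to reset. There are $\lceil n/b\rceil=O(R)$ runs, and all of them succeed with probability $1-O(R/n)=1-o(1)$. Each run adds at most one ball to each bin, so the maximal load is $O(R)=O(1+r)$. This completes the proof of Theorem 1. ∎

## 5. Concluding remarks and open problems

- The algorithm does not need a table of the typical sets: run-length encoding suffices, up to a constant factor in the memory. A typical set has at most $s=8/\theta^2+(4/\theta)\log n$ inversions. Let $u_1,\dots,u_d$ be the lengths of the vacant runs that precede the last occupied cell, numbered from right to left. Then $\sum_jju_j\le s$, so $d\le\sqrt{2s}$ and
$$\sum_j\log u_j\le\sum_j\frac{ju_j}{\sqrt s}+\log\frac{(\sqrt s)^d}{d!}\le2\sqrt s.$$
The same holds for the occupied runs that follow the first vacant cell, numbered from left to right. Writing all run lengths in binary thus takes $O(\sqrt s+\log n)=O(1/\theta+\log n)$ bits.

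- For $r\to\infty$, Theorem 1 places the optimal load between $\lfloor\log r/\log\log r\rfloor$ and $O(r)$. It would be interesting to find its order, and to decide whether it is the same for automata as in the relaxed model.

- It is asked in [1] whether perfect allocation has a sharp threshold of the form $km\sim cn$. Theorem 4 bounds such a constant independently of $\delta$, but our arguments do not show that it exists.
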